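\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Hyperbolic systems with triangular principal part]{Hyperbolic systems
with triangular principal part: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garetto, J\"ah and Ruzhansky on the
well-posedness, in anisotropic Sobolev spaces, of hyperbolic systems with upper
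triangular principal part and variable multiplicities. On these spaces the
whole coupling between the equations is a bounded operator. One energy
inequality then gives both uniqueness and existence, for systems of any size
and on the whole time interval. Fourier integral operators and the elimination
of unknowns are not needed. We also prove the triangularisation theorem of the
same authors by writing down the transformation explicitly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{eq:CP}
\left\{\begin{aligned}
&D_tu=A(t,x,D_x)u+B(t,x,D_x)u+f(t,x),\quad (t,x)\in[0,T]\times\R^n,\\
&u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $D=-\ii\partial$. Here $A=[a_{ij}]$ and $B=[b_{ij}]$ are $m\times m$
matrices of pseudo-differential operators, of orders $1$ and $0$ respectively,
which depend continuously on $t$. The principal part is called
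\emph{hyperbolic and upper triangular} when
\begin{equation}\label{eq:tri}
A=\Lambda+N,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_m),
\end{equation}
with real symbols $\lambda_k(t,x,\xi)$ and with $N$ strictly upper triangular.
The $\lambda_k$ may meet in any way, and Jordan blocks are allowed. Garetto,
J\"ah and Ruzhansky \cite{GJR1} found conditions on $B$ which make such a
system well-posed, and conditions which bring a general $A$ to the form
\eqref{eq:tri}. We answer two questions about their results:
\begin{itemize}
\item[(Q1)] \emph{Can well-posedness be proved directly, without constructing
propagators and without solving for the unknowns one at a time?}
\item[(Q2)] \emph{Can the triangular form be reached in a single step?}
\end{itemize}

The starting point of \cite{GJR1} was a result of Gramchev and Ruzhansky for
two equations.

\begin{oldthm}[{\cite[Theorem 7.2]{GR}}]
Let $m=2$, let \eqref{eq:tri} hold and let $b_{21}$ have order $-1$. Then
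\eqref{eq:CP} is well-posed in $H^s\times H^{s+1}$.
\end{oldthm}

Its extension to any $m$ is the main theorem of \cite{GJR1}, stated below as
Theorem \ref{thm:main}. The proof given there represents the propagators of
the diagonal equations by Fourier integral operators. It then eliminates
$u_m,\dots,u_2$ in turn by Neumann series, keeping track of the orders of the
resulting compositions, finds $u_1$ as a fixed point for small times, and
iterates in time. Later papers build on this theorem and this scheme to treat
propagation of singularities \cite{GJR2}, singular coefficients \cite{GS} and
representation formulas for time-dependent characteristics \cite{RS}. We are
not aware of a different proof in the literature.

The ideas we use instead are classical, and we list their sources. Giving each
unknown its own Sobolev index goes back to Leray \cite{Leray} for hyperbolic
systems and to Douglis and Nirenberg \cite{DN} for elliptic ones. For
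non-diagonalisable systems with constant multiplicities, energy methods and
weights of this kind appear in the work of Yamahara \cite{Yam} and Kajitani
\cite{Kaj1,Kaj2}. The energy inequality is that of Friedrichs \cite{Fr}; see
\cite[Section 23.1]{Hor} for its pseudo-differential form, and
\cite[Chapter 4]{BCD} for approximation by sharp frequency cut-offs. The idea
of regularising the data and the equation at different rates is borrowed from
Bona and Smith \cite{BS}. Our contribution is to observe that these tools are
enough, and to combine them into a proof of about one page. It quotes no
existence theorem for hyperbolic equations, not even for scalar ones. It also
avoids the duality or weak compactness arguments by which such theorems are
often proved, and continuity in time needs no separate argument.

We now fix the notation. Put $\la\xi\ra=(1+|\xi|^2)^{1/2}$. As usual, $S^\mu$
consists of the smooth functions on $\R^n\times\R^n$ with
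\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le
C_{\alpha\beta}\la\xi\ra^{\mu-|\beta|}\quad\text{for all }\alpha,\beta,
\]
and $\Psi^\mu$ is the corresponding class of operators. We write $a\in CS^\mu$
if $a(t,x,\xi)$ satisfies these bounds uniformly for $t\in[0,T]$ and is
continuous in $t$ for each $(x,\xi)$. This includes every continuous map from
$[0,T]$ to $S^\mu$. For $\sigma\in\R$ we set
\[
\Hs^\sigma=H^\sigma\times H^{\sigma+1}\times\dots\times H^{\sigma+m-1},
\qquad X^\sigma=C([0,T],\Hs^\sigma).
\]
The Hilbert space $\Hs^\sigma$ has inner product
$(v,w)_\sigma=\sum_k(v_k,w_k)_{H^{\sigma+k-1}}$ and norm $\|\cdot\|_\sigma$,
and $X^\sigma$ carries the supremum norm. Question (Q1) refers to the
following statement.

\begin{thm}[{\cite[Theorem 1.1]{GJR1}}]\label{thm:main}
Let $n\ge1$, $m\ge2$ and $s\in\R$. Suppose that $a_{ij}\in CS^1$ and
$b_{ij}\in CS^0$, that \eqref{eq:tri} holds, and that
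\begin{equation}\label{eq:Levi}
b_{ij}\in CS^{j-i}\quad\text{whenever } i>j.
\end{equation}
Then for all $u_0\in\Hs^s$ and $f\in X^s$ the problem \eqref{eq:CP} has exactly
one solution $u\in X^s$, that is, with $u_k\in C([0,T],H^{s+k-1})$ for every
$k$.
\end{thm}

The proof also gives, with $C$ independent of the data,
\begin{equation}\label{eq:est}
\|u\|_{X^s}\le C\big(\|u_0\|_s+\|f\|_{X^s}\big).
\end{equation}

Question (Q2) refers to the second result of \cite{GJR1}, which is independent
of the first. Its hypothesis involves certain functions $p_i$ built from the
eigenvectors, whose definition is recalled in Section \ref{sec:pivots}.

\begin{thm}[{\cite[Theorem 1.2]{GJR1}}]\label{thm:Schur}
Let $A\in(CS^1)^{m\times m}$ have eigenvalues
$\lambda_1,\dots,\lambda_m\in CS^1$, listed with multiplicity, and let
$h_i\in(CS^0)^m$ satisfy $Ah_i=\lambda_ih_i$ for $i<m$. If $p_1,\dots,p_{m-1}$
vanish nowhere, then there is $M\in(CS^0)^{m\times m}$, invertible at every
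$(t,x,\xi)$, with
\[
M^{-1}AM=\diag(\lambda_1,\dots,\lambda_m)+N,
\]
where $N\in(CS^1)^{m\times m}$ is strictly upper triangular.
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{sec:wp} and Theorem
\ref{thm:Schur} in Section \ref{sec:Schur}.

\section{Anisotropic Sobolev well-posedness}\label{sec:wp}

We first state what is needed from the pseudo-differential calculus. After a
brief look at small systems we prove Theorem \ref{thm:main}.

\subsection{Auxiliary facts}

We quote two textbook facts
\cite[Theorems 18.1.6--18.1.8 and 18.1.13]{Hor}. Let $a\in S^\mu$ and
$b\in S^{\mu'}$.
\begin{itemize}
\item[(F1)] The operator $a(x,D_x)$ is continuous on the Schwartz space
$\mathcal S$, and from $H^{\sigma+\mu}$ to $H^\sigma$ for every $\sigma\in\R$.
\item[(F2)] We have $a(x,D_x)b(x,D_x)-(ab)(x,D_x)\in\Psi^{\mu+\mu'-1}$ and
$a(x,D_x)^*-\bar a(x,D_x)\in\Psi^{\mu-1}$.
\end{itemize}
Both hold with uniform bounds when $a$ and $b$ range over bounded sets of
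symbols.

It follows that for $a\in CS^\mu$ the operator $a(t,x,D_x)$ maps
$C([0,T],H^{\sigma+\mu})$ into $C([0,T],H^\sigma)$. Indeed, by (F1) and density
it is enough to consider a fixed $w\in\mathcal S$. Then $a(t,x,D_x)w$ is
continuous in $t$ for each $x$, by dominated convergence. It stays in a
bounded, hence relatively compact, subset of $\mathcal S$, so it is continuous
with values in $\mathcal S$.

Hyperbolicity enters only through the next lemma.

\begin{lem}\label{lem:real}
If $\lambda\in CS^1$ is real and $\sigma\in\R$, then
\[
|\im(\lambda(t,x,D_x)w,w)_{H^\sigma}|\le C\|w\|_{H^\sigma}^2,
\qquad w\in H^{\sigma+1},\ t\in[0,T].
\]
\end{lem}

\begin{proof}
Let $Q=\la D_x\ra^\sigma\lambda(t,x,D_x)\la D_x\ra^{-\sigma}$ and
$z=\la D_x\ra^\sigma w\in H^1$. The left-hand side equals
$\frac12|((Q-Q^*)z,z)_{L^2}|$. By (F2), both $Q$ and $Q^*$ agree with
$\lambda(t,x,D_x)$ modulo $\Psi^0$. Hence $Q-Q^*$ is bounded on $L^2$ by (F1),
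uniformly in $t$.
\end{proof}

Finally, for $\rho\ge1$ let $J_\rho$ be the Fourier multiplier given by the
indicator function of $\{\la\xi\ra\le\rho\}$, and let $J_\infty=I$. By
Plancherel's theorem $J_\rho$ is an orthogonal projection in every
$\Hs^\sigma$, and for finite $\rho$
\begin{equation}\label{eq:J}
\|J_\rho v\|_{\sigma+1}\le\rho\|v\|_\sigma,\qquad
\|(I-J_\rho)v\|_\sigma\le\rho^{-1}\|v\|_{\sigma+1}.
\end{equation}

\subsection{The cases $m=2$ and $m=3$}

This subsection is only for orientation. When $m=2$ the equations are coupled
by the operators
\[
a_{12}+b_{12}:H^{s+1}\to H^s,\qquad b_{21}:H^s\to H^{s+1}.
\]
Both are bounded. So on $H^s\times H^{s+1}$ the first order entry $a_{12}$ acts
as a lower order term. When $m=3$ we compare, entry by entry, the orders of
$N+B$ with the differences between the Sobolev indices:
\[
\begin{bmatrix}0&1&1\\-1&0&1\\-2&-1&0\end{bmatrix}
\le
\begin{bmatrix}0&1&2\\-1&0&1\\-2&-1&0\end{bmatrix}
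=[\,j-i\,]_{i,j=1}^3 .
\]
Again $N+B$ is bounded on $\Hs^s$, and only the real diagonal matrix $\Lambda$
remains as principal part.

\subsection{The general case}

Write $P=A+B$ and $L=D_t-P$, so that \eqref{eq:CP} reads $Lu=f$, $u(0)=u_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the coupling is bounded.}
The $(i,j)$ entry of $N+B$ belongs to $CS^{j-i}$. For $i>j$ this is
\eqref{eq:Levi}, for $i=j$ the entry has order $0$, and for $i<j$ it has order
$1\le j-i$. By (F1) it maps $H^{\sigma+j-1}$ to $H^{\sigma+i-1}$. Thus $N+B$ is
bounded on every $\Hs^\sigma$, uniformly in $t$. Applying (F1) and Lemma
\ref{lem:real} to the entries of $\Lambda$, we find that $P=\Lambda+(N+B)$ maps
$X^{\sigma+1}$ into $X^\sigma$ and that
\begin{equation}\label{eq:P}
\|P(t)v\|_\sigma\le c_\sigma\|v\|_{\sigma+1},\qquad
|\im(P(t)v,v)_\sigma|\le c_\sigma\|v\|_\sigma^2
\end{equation}
for all $\sigma\in\R$, $v\in\Hs^{\sigma+1}$ and $t\in[0,T]$.

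\smallskip
\textbf{Step 2: energy inequality and uniqueness.}
Let $1\le\rho\le\infty$, and let $v\in X^{\sigma+1}$ satisfy $D_tv\in X^\sigma$
and $J_\rho v=v$. Since $(Lv,v)_\sigma=(J_\rho Lv,v)_\sigma$, we have
\begin{align*}
\frac{d}{dt}\|v\|_\sigma^2
&=-2\im(Pv,v)_\sigma-2\im(J_\rho Lv,v)_\sigma\\
&\le(2c_\sigma+1)\|v\|_\sigma^2+\|J_\rho Lv\|_\sigma^2 .
\end{align*}
Gronwall's lemma gives, with $C_\sigma$ independent of $\rho$ and $v$,
\begin{equation}\label{eq:energy}
\|v\|_{X^\sigma}\le
C_\sigma\big(\|v(0)\|_\sigma+\|J_\rho Lv\|_{X^\sigma}\big).
\end{equation}
If $v\in X^s$ is the difference of two solutions, then $D_tv=Pv\in X^{s-1}$,
and \eqref{eq:energy} with $\sigma=s-1$ and $\rho=\infty$ shows that $v=0$.

\smallskip
\textbf{Step 3: existence.}
For $\nu=1,2,\dots$ we cut off the data at frequency $\nu$ and the equation at
frequency $\rho=\nu^3$:
\begin{equation}\label{eq:ODE}
D_tv^\nu=J_\rho Pv^\nu+J_\nu f,\qquad v^\nu(0)=J_\nu u_0.
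\end{equation}
On the Hilbert space $E=J_\rho\Hs^s$ all the norms $\|\cdot\|_\sigma$ are
equivalent. By Step 1, the operators $J_\rho P(t)$ are therefore uniformly
bounded on $E$ and strongly continuous in $t$. So \eqref{eq:ODE} is a linear
ordinary differential equation in $E$, and it has a solution
$v^\nu\in C^1([0,T],E)$. This solution satisfies
\begin{equation}\label{eq:residual}
Lv^\nu=J_\nu f-(I-J_\rho)Pv^\nu,\qquad J_\rho Lv^\nu=J_\nu f.
\end{equation}
By \eqref{eq:energy} with $\sigma=s+2$ and by \eqref{eq:J},
\[
\|v^\nu\|_{X^{s+2}}\le
C_{s+2}\big(\|J_\nu u_0\|_{s+2}+\|J_\nu f\|_{X^{s+2}}\big)=O(\nu^2).
\]
Hence, by \eqref{eq:J} and \eqref{eq:P},
\[
\|(I-J_\rho)Pv^\nu\|_{X^s}\le\nu^{-3}c_{s+1}\|v^\nu\|_{X^{s+2}}=O(\nu^{-1}).
\]
Moreover $\|(I-J_\nu)f(t)\|_s$ decreases to $0$, uniformly in $t$ by Dini's
theorem. In view of \eqref{eq:ODE} and \eqref{eq:residual}, we have shown that
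\[
Lv^\nu\to f\ \text{ in }X^s,\qquad v^\nu(0)\to u_0\ \text{ in }\Hs^s .
\]
Now apply \eqref{eq:energy} with $\sigma=s$ and $\rho=\infty$ to
$v^\nu-v^{\nu'}$. It shows that $(v^\nu)$ is a Cauchy sequence in $X^s$. Its
limit $u\in X^s$ satisfies $u(0)=u_0$. Since
$D_tv^\nu=Pv^\nu+Lv^\nu\to Pu+f$ in $X^{s-1}$, it also satisfies
$D_tu=Pu+f$. The same inequality applied to $v^\nu$ gives \eqref{eq:est} in the
limit.
\end{proof}

\begin{remark}
The structure of the system was used only in Step 1. Let $s_1,\dots,s_m$ be any
real numbers, and let $P=\Lambda+[r_{ij}]$ with $\Lambda$ as before and
$r_{ij}\in CS^{s_j-s_i}$. The same proof gives well-posedness in
$H^{s+s_1}\times\dots\times H^{s+s_m}$. In particular, Theorem \ref{thm:main}
remains true when the entries above the diagonal have order $j-i$ instead
of $1$.
\end{remark}

\section{Triangular form of $m\times m$ matrices}\label{sec:Schur}

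In this section all products are pointwise products of matrix symbols. We show
that the hypothesis of Theorem \ref{thm:Schur} makes
$h_1,\dots,h_{m-1},e_m$ a basis, where $e_1,\dots,e_m$ is the standard basis of
$\mathbb C^m$. We then rescale the last vector.

\subsection{The condition on the eigenvectors}\label{sec:pivots}

In \cite{GJR1} vectors $h^{(i)}$ and matrices $T_i$ are defined recursively for
$i=1,\dots,m-1$. The vector $h^{(i)}$ consists of the last $m-i+1$ components
of $T_{i-1}^{-1}\cdots T_1^{-1}h_i$, with $h^{(1)}=h_1$. Its first component,
which we call $p_i$, is assumed not to vanish. The matrix $T_i$ is the identity
with the last $m-i+1$ entries of its $i$th column replaced by $h^{(i)}/p_i$.

This is Gaussian elimination, with pivots $p_i$, for the matrix
\[
H=\begin{bmatrix}h_1&\cdots&h_{m-1}&e_m\end{bmatrix}.
\]
Indeed, $T_i^{-1}$ subtracts multiples of the $i$th row from the later rows so
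as to clear the $i$th column below the diagonal. It changes neither the columns
already cleared nor $e_m$. Thus $T_{m-1}^{-1}\cdots T_1^{-1}H$ is upper
triangular with diagonal $p_1,\dots,p_{m-1},1$. As $\det T_i=1$, we obtain
\begin{equation}\label{eq:det}
\Delta:=\det H=p_1\cdots p_{m-1}\ne0 .
\end{equation}

\subsection{The transformation}

\begin{proof}[Proof of Theorem \ref{thm:Schur}]
Take
\[
M=\begin{bmatrix}h_1&\cdots&h_{m-1}&\Delta e_m\end{bmatrix}
=H\diag(1,\dots,1,\Delta).
\]
Its entries are polynomials in those of $H$, so they lie in $CS^0$, and
$\det M=\Delta^2\neq0$ by \eqref{eq:det}. For $i<m$ we have
$M^{-1}AMe_i=\lambda_ie_i$. Hence $M^{-1}AM$ is upper triangular, and comparing
traces shows that its last diagonal entry is $\lambda_m$. In terms of the
adjugate $\adj H=\Delta H^{-1}$, its last column is
\[
M^{-1}AMe_m=\diag(1,\dots,1,\Delta^{-1})\,(\adj H)Ae_m .
\]
The first $m-1$ entries of this vector are polynomial in the entries of $H$ and
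linear in those of $A$. They therefore belong to $CS^1$.
\end{proof}

\begin{remark}
The entries of $M$ and $N$ are obtained by sums and products alone. So the
theorem also holds if $CS^\mu$ is taken to mean continuous maps into $S^\mu$.
In general $M$ differs from the matrix $T_1\cdots T_{m-1}$ used in \cite{GJR1},
which involves division by the $p_i$. As in the statement given there,
invertibility is meant pointwise. The entries of $M^{-1}$ lie in $CS^0$ exactly
when $|\Delta|$ has a positive lower bound.
\end{remark}

\subsection{Example}

For $m=2$ and $h_1=[\alpha\ \ \beta]^T$ we have $\Delta=p_1=\alpha$ and
\[
M=\begin{bmatrix}\alpha&0\\ \beta&\alpha\end{bmatrix},\qquad
M^{-1}AM=\begin{bmatrix}\lambda_1&a_{12}\\0&\lambda_2\end{bmatrix},
\]
which is the triangular form found in \cite[Theorem 7.1]{GR}.

\end{document}
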